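\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=14.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TM}{\mathcal T}
\newcommand{\Gacc}{\Gamma_{\mathrm{acc}}}
\newcommand{\Grej}{\Gamma_{\mathrm{rej}}}

\title{Uniform recurrence along all directions is undecidable for binary square morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A two-dimensional word is uniformly recurrent along all directions (URD) if each of its prefixes returns with bounded gaps along every rational direction. It is strongly so (SURD) if the bounds do not depend on the direction. Charlier, Puzynina and Vandomme characterized the binary square morphisms of size two whose fixed points are SURD, and the general case remained open. We prove that no effective characterization exists. Both properties are undecidable for binary square morphisms, and also for square morphisms of any fixed size over arbitrary finite alphabets. The same holds for every property that lies between the two.
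\end{abstract}

\section{Introduction}

Put the letter $0$ at $(x,y)\in\NN^2$ if $x$ and $y$ are nonzero and divisible by exactly the same power of two, and put $1$ everywhere else. This word is a fixed point of the square morphism
\[
a\longmapsto\begin{bmatrix}1&0\\ a&1\end{bmatrix}\qquad(a=0,1).
\]
It is uniformly recurrent: each of its finite blocks appears in every sufficiently large square. Along the diagonal, however, it reads $1000\cdots$, and its first letter never returns.

Charlier, Puzynina and Vandomme \cite{CPV} introduced two notions of recurrence that rule out this behaviour. A word is \emph{URD} if every prefix returns with bounded gaps along every rational direction, and \emph{SURD} if one bound for each prefix serves all directions. They showed that rotation words are URD but not SURD, constructed families of SURD fixed points of square morphisms, and determined which binary square morphisms of size two have a SURD fixed point. It remained open whether the SURD fixed points of general square morphisms, or even of binary ones, can be recognized by an algorithm.

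Several neighbouring problems are decidable. In dimension one, both notions coincide with uniform recurrence, which is decidable for all morphic words \cite{Durand}. For a fixed point of a square morphism, uniform recurrence in the plane and uniform recurrence along one given direction can both be expressed in B\"uchi arithmetic, which is decidable \cite{BHMV}. The difficulty is in the quantifier over all directions.

We prove that this quantifier makes both problems undecidable, already over two letters. From a Turing machine we construct a binary square morphism whose fixed point is SURD if the machine accepts, is not URD if it rejects, and is URD but not SURD if it runs forever (Theorem~\ref{main1}). We can instead fix the size of the morphism, for example at two, and let the alphabet vary (Theorem~\ref{main2}).

The proof first turns recurrence along a direction into the question of whether some multiple of that direction lies in a set defined by its digits. A test of this kind, combined with multipliers of a special form, is used by Tsuiki \cite{Tsuiki} for projections of fractals. For a morphism of size $s$, the strong property requires the test to succeed for all $s$-adic directions, including irrational ones. We then regard the digits of a slope as a tape. Multiplication by a number with few nonzero digits superimposes shifted copies of the tape, so one digit of the product shows several cells at once. This allows us to check that the tape records a computation.

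Checking computations by comparing shifted copies of one sequence is a classical idea; see Rosenberg \cite{Rosenberg} for multi-head automata and Halpern \cite{Halpern} for Presburger arithmetic with a unary predicate. The closest undecidability result about slopes that we know is due to Endrullis, Shallit and Smith \cite{ESS}: one cannot decide whether a $k$-automatic set of rational numbers, in the sense of \cite{RS}, contains a power of $k$. In our setting neither the slope nor the multiplier is restricted in advance, and each digit has to be judged with no memory of the earlier ones.

Section~\ref{sec:def} introduces the morphisms that we use, and Section~\ref{sec:results} states the results. Section~\ref{sec:lines} develops the criterion in terms of $s$-adic lines. The main theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:end} treats higher dimensions.

\section{Square morphisms and coloured digit sets}\label{sec:def}

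Let $\NN=\{0,1,2,\ldots\}$. A \emph{word} is a map $w:\NN^2\to A$ to a finite alphabet. Its \emph{prefix of size $n$} is its restriction to $\{0,\ldots,n-1\}^2$. This prefix \emph{occurs at} $p\in\NN^2$ if $w(p+r)=w(r)$ for all $r\in\{0,\ldots,n-1\}^2$.

A \emph{direction} is a vector $q\in\NN^2$ with coprime coordinates. A set $S\subseteq\NN^2$ \emph{has gaps at most $b$ along $q$} if among any $b$ consecutive natural numbers there is an $\ell$ with $\ell q\in S$.

\begin{definition}[\cite{CPV}]
A word is \emph{uniformly recurrent along all directions (URD)} if, for every prefix and every direction $q$, the set of occurrences of the prefix has bounded gaps along $q$. It is \emph{strongly uniformly recurrent along all directions (SURD)} if, for every prefix, the bound can be chosen independently of $q$.
\end{definition}

For $s\ge2$, we call the elements of $D_s=\{0,\ldots,s-1\}^2$ \emph{digits}. A \emph{square morphism of size $s$} is a map $\varphi:A\to A^{D_s}$. If $\varphi(a)(0,0)=a$, there is a unique word $w$ such that
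\[
w(0,0)=a,\qquad w(sp+d)=\varphi(w(p))(d)\quad(p\in\NN^2,\ d\in D_s).
\]
It is called a \emph{fixed point} of $\varphi$. In a decision problem, it is given by the pair $(\varphi,a)$. For fixed points, only the first letter needs to be followed (cf.\ \cite{CPV}).

\begin{lemma}\label{letter}
Let $w$ be a fixed point of a square morphism, and let
\[
S_w=\{p\in\NN^2\mid w(p)=w(0,0)\}.
\]
Then $w$ is URD if and only if $S_w$ has bounded gaps along every direction. It is SURD if and only if these gaps have a common bound.
\end{lemma}

\begin{proof}
The conditions are the definitions for the prefix of size $1$. Conversely, the prefix of size $s^k$ occurs at every point of $s^kS_w$. If $S_w$ has gaps at most $b$ along $q$, then $s^kS_w$ has gaps at most $s^kb$ along $q$.
\end{proof}

A \emph{colouring} is a map $\chi:D_s\to\{0,1,*\}$ with $\chi(0,0)=*$. A digit is \emph{neutral} if its value is $*$, and \emph{coloured} otherwise. The colouring is \emph{thin} if it has fewer than $s$ neutral digits. Every colouring defines a binary square morphism
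\[
\varphi_\chi(a)(d)=
\begin{cases}
a&\text{if $d$ is neutral},\\
\chi(d)&\text{otherwise}.
\end{cases}
\]
Let $w_\chi$ be its fixed point with first letter $1$. If $p=\sum_i d_is^i$ with $d_i\in D_s$, then $w_\chi(p)$ is the colour of the first coloured digit among $d_0,d_1,\ldots$, and it is $1$ if there is no such digit. The example in the introduction has this form.

Suppose that both colours are used. Then $\varphi_\chi$ is primitive, since both images contain both letters. Moreover, $w_\chi$ is uniformly recurrent: if $\chi(d)=1$, the prefix of size $s^k$ occurs at every point of $s^k(d+s\NN^2)$.

\section{Main results}\label{sec:results}

Our Turing machines are deterministic and start on a blank tape. They have two halting states, one accepting and one rejecting.

\begin{theorem}\label{main1}
From a Turing machine $\TM$ one can compute a primitive binary square morphism with a uniformly recurrent fixed point $w$ such that
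\begin{itemize}
\item[(a)] if $\TM$ accepts, then $w$ is SURD;
\item[(b)] if $\TM$ does not halt, then $w$ is URD but not SURD;
\item[(c)] if $\TM$ rejects, then $w$ is not URD.
\end{itemize}
\end{theorem}

The size of this morphism depends on $\TM$. The dependence can be moved to the alphabet.

\begin{theorem}\label{main2}
Fix $t\ge2$. From a Turing machine $\TM$ one can compute a square morphism of size $t$, over some finite alphabet, and a fixed point of it that satisfies (a), (b) and (c).
\end{theorem}

\begin{corollary}\label{undecidable}
Consider either the binary square morphisms or the square morphisms of a fixed size $t\ge2$. Every property of their fixed points that follows from SURD and implies URD is undecidable. In particular, SURD and URD are undecidable. Moreover, URD is $\Pi^0_1$-complete.
\end{corollary}

\begin{proof}
An algorithm for such a property would give a decidable set of machines containing all those that accept and none of those that reject. The usual diagonal argument shows that there is no such set.

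For a given direction, the condition of Lemma~\ref{letter} is a sentence of B\"uchi arithmetic and is therefore decidable \cite{BHMV}. Hence URD is in $\Pi^0_1$. It is complete because the constructed word is URD exactly when $\TM$ does not reject.
\end{proof}

{\em Note:} If both the alphabet and the size are fixed, there are only finitely many morphisms. Thus one of the two must vary in Corollary~\ref{undecidable}. Part (b) of Theorem~\ref{main1} also shows that URD and SURD differ for fixed points of binary square morphisms.

\begin{corollary}
There is no computable function $g$ such that, for every SURD fixed point $w$ of a binary square morphism of size $s$, the set $S_w$ has gaps at most $g(s)$ along all directions.
\end{corollary}

\begin{proof}
Suppose that $g$ exists. Run $\TM$, and at the same time search the word of Theorem~\ref{main1} for a direction and a gap that violate the bound. If $\TM$ accepts, the search never succeeds. Otherwise it succeeds by Lemma~\ref{letter}. This would decide whether $\TM$ accepts.
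\end{proof}

\section{Lines in the $s$-adic plane}\label{sec:lines}

Let $\ZZ_s=\varprojlim\ZZ/s^n\ZZ$, where $s$ need not be prime. Each $z\in\ZZ_s^2$ has a unique expansion $z=\sum_{i\ge0}d_is^i$ with $d_i\in D_s$. We call $d_i$ the digit of $z$ at \emph{position} $i$. The point $z$ is \emph{primitive} if no prime factor of $s$ divides both coordinates of $d_0$. Equivalently, the coordinates of $z$ generate the unit ideal of $\ZZ_s$. A \emph{line} is a set $\ZZ_sz$ with $z$ primitive.

The primitive points form a compact set that contains all directions. The directions are dense in it. Indeed, given a primitive $(z_1,z_2)$ and $n\ge1$, choose a positive integer $q_2\equiv z_2\pmod{s^n}$. By the Chinese remainder theorem, choose a positive $q_1\equiv z_1\pmod{s^n}$ that is $1$ modulo every prime dividing $q_2$ but not $s$. Then $(q_1,q_2)$ is a direction.

\begin{lemma}\label{criterion}
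Let $S\subseteq\NN^2$, and let $U,V\subseteq\ZZ_s^2$ be open sets with $U\cap\NN^2\subseteq S$ and $V\cap S=\emptyset$. Suppose that $\{\ell\in\ZZ_s\mid \ell z\in U\cup V\}$ is dense in $\ZZ_s$ for every primitive $z$.
\begin{itemize}
\item[(1)] $S$ has bounded gaps along a direction $q$ if and only if $\ZZ_sq$ meets $U$.
\item[(2)] The gaps of $S$ along all directions have a common bound if and only if every line meets $U$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\ell z\in U$. Since $U$ is open, there is an $n$ such that $\ell'q\in U$ whenever $\ell'\equiv\ell$ and $q\equiv z$ modulo $s^n$. Thus $S$ has gaps at most $s^n$ along every direction $q\equiv z\pmod{s^n}$. This proves the `if' part of (1). That of (2) follows by compactness of the set of primitive points.

Now suppose that the line $\ZZ_sz$ misses $U$. Then $O=\{\ell\mid\ell z\in V\}$ is open and dense. For any $b\ge1$, the set $\bigcap_{0\le j<b}(O-j)$ is open and nonempty, so it contains some $\ell\in\NN$. For every direction $q$ close enough to $z$, the points
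\[
\ell q,\ (\ell+1)q,\ \ldots,\ (\ell+b-1)q
\]
lie in $V$, and hence outside $S$. Such directions exist, and we can take $q=z$ when $z$ is itself a direction. This proves both `only if' parts.
\end{proof}

For a colouring $\chi$, let $U_\chi$ be the set of points of $\ZZ_s^2$ whose first coloured digit exists and has colour $1$. Define $V_\chi$ in the same way with colour $0$. Both sets are open.

\begin{theorem}\label{thin}
Let $\chi$ be a thin colouring. Then $w_\chi$ is URD if and only if every line spanned by a direction meets $U_\chi$. It is SURD if and only if every line meets $U_\chi$.
\end{theorem}

\begin{proof}
Let $z$ be primitive, $\ell\in\ZZ_s$ and $n\ge0$, and let $d$ be the digit of $\ell z$ at position $n$. The digit of $(\ell+js^n)z$ at position $n$ is $d+jz\bmod s$. For $0\le j<s$ these digits are distinct, so one of them is coloured. Therefore
\begin{equation}\label{dense}
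\{\ell\mid\ell z\in U_\chi\cup V_\chi\}\text{ is dense in }\ZZ_s .
\end{equation}
Now apply Lemma~\ref{criterion} to $S=w_\chi^{-1}(1)$ and use Lemma~\ref{letter}.
\end{proof}

We next explain how the points of a line read its slope. Let $B\ge3$ and $s\ge B^{12}$. For a digit $d=(x,y)$, put
\[
e(d)=(y-2x)\bmod s\ \in\{0,\ldots,s-1\}.
\]

\begin{lemma}\label{read}
Let $\ell=\sum_nx_ns^n$ and $u=\sum_nu_ns^n$ be expansions in $\ZZ_s$, with $u_0=2$. Suppose that $u_1,\ldots,u_{i-1}<B$, and that the nonzero terms among $x_0,\ldots,x_{i-1}$ are distinct elements of $\{1,B,\ldots,B^5\}$. Then the digit $d_i$ of $\ell(1,u)$ has first coordinate $x_i$, and
\[
e(d_i)\equiv\sum_{n<i}x_nu_{i-n}\pmod s .
\]
\end{lemma}

\begin{proof}
In the long multiplication of $\ell$ by $u$, column $h$ has sum $2x_h+\sum_{n<h}x_nu_{h-n}$. For $h<i$ this is less than $2B^5+B^6<s$. Hence no carry reaches column $i$.
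\end{proof}

When $x_n=B^j$, we say that \emph{head $j$ starts at position $n$}. At a later position $i$ it \emph{reads} $u_{i-n}$. If also $u_i<B$, Lemma~\ref{read} says that the base-$B$ digits of $e(d_i)$ are the symbols read by the six heads, with $0$ for a head that has not started before position $i$.

\section{Proofs of the main theorems}\label{sec:proof}

We encode the computation of $\TM$ in an $s$-adic integer $v$. We then construct a thin colouring for which a line can miss $U_\chi$ only if its slope follows $v$. Theorem~\ref{main1} follows from this, and Theorem~\ref{main2} is obtained by splitting the digits.

\subsection{The slope of a computation}

Write the configurations of $\TM$ in the usual way, as two-sided sequences over an alphabet $\Delta$ consisting of tape symbols and of pairs (state, tape symbol). Let $\square$ be the blank. One step is given by a local rule $G:\Delta^3\to\Delta$ with $G(\square,\square,\square)=\square$. We let $G$ leave halting configurations unchanged.

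We split each step in two. Let $\Gamma$ consist of $\Delta$, a new letter $\iota$, and letters $[a,b]$ for $a,b\in\Delta$, where $[\square,\square]$ is identified with $\square$. Define $F:\Gamma^2\to\Gamma$ by
\[
F(\iota,\square)=(\text{initial state},\square),\qquad
F(a,b)=[a,b],\qquad
F([a,b],[b,c])=G(a,b,c)
\]
for $a,b,c\in\Delta$, and by $F=\square$ elsewhere. The last two formulas overlap only at $(\square,\square)$, where both give $\square$. For $k\ge1$ and $r\ge0$, define $a(k,r)\in\Gamma$ by
\begin{gather*}
a(1,0)=\iota,\qquad a(1,r)=\square\ \ (r\ge1),\qquad a(k,0)=\square\ \ (k\ge2),\\
a(k+1,r)=F\bigl(a(k,r-1),a(k,r)\bigr)\qquad(r\ge1).
\end{gather*}
By induction, $a(k,r)=\square$ for $r\ge k$. Also, row $2n+2$ is the configuration after $n$ steps, with cell $j$ placed at $r=j+n+1$. No information is lost at the boundary, since the cells $j<-n$ are blank. Let $\Gacc$ and $\Grej$ be the sets of letters of $\Delta$ that carry the accepting and the rejecting state, respectively.

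We now list the rows in a single sequence. Take a set $M=\{\alpha,\beta,\mu\}$ of three new symbols, called \emph{marks}, and put $\Sigma=M\cup\Gamma^2$. Define $v_i\in\Sigma$ for $i\ge1$ by
\begin{gather*}
v_1=\alpha,\qquad v_2=\beta,\qquad v_{2^k}=\mu\quad(k\ge2),\\
v_{2^k+r}=\bigl(a(k,r-1),a(k,r)\bigr)\qquad(k\ge1,\ 0<r<2^k).
\end{gather*}
The marks occur exactly at the powers of two. Every adjacent pair $(v_{i-1},v_i)$ belongs to the set $H\subseteq\Sigma^2$ consisting of
\[
(\alpha,\beta),\quad \bigl(\beta,(\iota,b)\bigr),\quad \bigl(\mu,(\square,b)\bigr),\quad
\bigl((a,b),(b,c)\bigr),\quad \bigl((a,b),\mu\bigr)
\]
for $a,b,c\in\Gamma$. For every $m=2^k$ with $k\ge0$, we have
\begin{equation}\label{rows}
\begin{aligned}
&v_{i-m}\in\Gamma^2\ \text{ and }\ v_i\in\Gamma\times\{F(v_{i-m})\} &&(2m<i<3m),\\
&v_i\in\Gamma\times\{\square\} &&(3m\le i<4m),\\
&v_i=\mu &&(i=4m).
\end{aligned}
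\end{equation}
The middle line holds because $a(k+1,r)=\square$ for $r\ge2^k\ge k+1$.

Let $\tau$ be the least $i$ with $v_i\in\Gamma\times(\Gacc\cup\Grej)$, and put $\tau=\infty$ if there is none. Every nonblank $a(k,r)$ with $r\ge1$ is the second component of some $v_i$. Thus $\tau$ is finite exactly when $\TM$ halts, and $v_\tau$ then shows the outcome.

Identify $\Sigma$ with a set of integers greater than $1$ in such a way that $\alpha=2$. Choose integers $B$ and $s$ with
\begin{equation}\label{parameters}
B>\max\Sigma,\qquad s\ge B^{12},\qquad \gcd(B,s)=1,
\end{equation}
and put
\[
v=2+\sum_{i\ge1}v_is^i\in\ZZ_s .
\]

\subsection{The colouring}

Let
\[
R=\Bigl\{\sum_{j=0}^5c_jB^j\ \Big|\ c_j\in\Sigma\cup\{0\}\Bigr\},\qquad E=R\cup\{s-1\}.
\]
Thus $R\subseteq[0,B^6)$ and $1\notin E$. For $e\in E$ we have
\begin{align}
(B^6e\bmod s)\in E&\ \Longrightarrow\ e=0,\label{E1}\\
(B^5e\bmod s)\in E&\ \Longrightarrow\ e\in\Sigma\cup\{0\}.\label{E2}
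\end{align}
Indeed, $E$ misses the interval $[B^6,s-2]$. This interval contains $s-B^5$ and $s-B^6$, which disposes of $e=s-1$. It also contains $B^6e$ for $1\le e<B^6$ and $B^5e$ for $B\le e<B^6$.

Consider a digit $d=(x,y)$ with $e(d)\in R$. Write $e(d)=\sum_jc_jB^j$ and $J=\{j\mid c_j\ne0\}$. We call $d$ \emph{legal} if it matches a row of the following table.
\[
\begin{array}{c|l}
x&\text{condition}\\\hline
0&c_1\notin M\ \text{ or }\ c_2\notin M\ \text{ or }\ c_3\ne0\\
1,\ B^5,\ s-1&J=\emptyset\\
B^4&J=\{0\},\ c_0=\alpha\\
B&J=\{0\},\ c_0\in M\\
B^2&J=\{0,1\},\ c_0,c_1\in M\\
B^3&J=\{0,1,2\},\ c_1,c_2\in M
\end{array}
\]
A legal digit is subject to four tests.
\begin{itemize}
\item[(T1)] If $c_4\ne0$, then $(c_4,c_0)\in H$.
\item[(T2)] If $x=0$, $c_2\ne0$ and $c_3=0$, then $c_1\in\Gamma^2$ and $c_0\in\Gamma\times\{F(c_1)\}$.
\item[(T3)] If $x=B^3$ or $c_3\ne0$, then $c_0=\mu$ when $c_2$ and $c_3$ are both marks, and $c_0\in\Gamma\times\{\square\}$ when they are not.
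\item[(T4)] $c_0\notin\Gamma\times\Gacc$.
\end{itemize}
For an arbitrary digit $d$, define $\chi(d)$ by the first of the following rules that applies.
\begin{itemize}
\item[(C1)] If $e(d)\notin E$, then $\chi(d)=1$.
\item[(C2)] If $e(d)=s-1$, or if $d$ is not legal, then $\chi(d)=0$.
\item[(C3)] If $d$ fails a test, then $\chi(d)=1$.
\item[(C4)] If $c_2$ and $c_3$ are both marks, or if $c_0$ or $c_5$ is in $\Gamma\times\Grej$, then $\chi(d)=0$.
\item[(C5)] Otherwise $d$ is neutral.
\end{itemize}
The digit $(0,0)$ is neutral, $\chi(0,1)=1$ and $\chi(0,s-1)=0$. A neutral digit has one of eight first coordinates and satisfies $e(d)<B^6$. Hence there are at most $8B^6<s$ neutral digits, and $\chi$ is a thin colouring.

\medskip
{\em Note:} Colour $1$ reports an error in the slope or an accepting state. Colour $0$ discards a multiplier that has the wrong form or has finished its work. Head $4$ follows head $0$ at distance one and checks $H$. Heads $1$, $2$ and $3$ follow it at distances $m$, $2m$ and $3m$ and check \eqref{rows}. Head $5$ prevents a single large digit of the slope from imitating several heads. The multiplier $s-1$ creates a carry, which forces the first symbol to be $\alpha$.
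\medskip

For $m=1,2,4,\ldots$, put
\[
\ell_m=1+Bs^m+B^2s^{2m}+B^3s^{3m}.
\]

\begin{lemma}\label{runs}
Let $\ell=\sum_nx_ns^n\in\ZZ_s$ with $x_0\in\{1,B^5\}$, and let $d_0,d_1,\ldots$ be the digits of $\ell(1,v)$.
\begin{itemize}
\item[(1)] If $d_0,\ldots,d_{i-1}$ are neutral, then $d_i\ne(0,0)$ and $e(d_i)\in R$. If moreover $d_i$ is legal, it passes (T1), (T2) and (T3).
\item[(2)] If $\TM$ rejects, then one of $d_0,\ldots,d_\tau$ is coloured.
\item[(3)] Let $i\le\tau$. Suppose that $\ell\in\{1,\ B^5,\ 1+B^4s\}$, or that $\ell=\ell_m$ and $i\le4m$. Then $d_0,\ldots,d_{i-1}$ are neutral and $d_i$ is legal.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We first show by induction that Lemma~\ref{read} applies at each position $n\le i$. If it applies at $n$, then $e(d_n)\in R$. Since all the symbols $v_h$ are nonzero, the set $J$ of $d_n$ consists exactly of the heads started before $n$. In particular, it is nonempty for $n\ge1$. The table allows $x_n=B^j$ only when $j\notin J$, and $x_n=s-1$ only when $J=\emptyset$. So if $d_n$ is neutral, the lemma applies at $n+1$. This also shows that $d_i\ne(0,0)$.

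If $x_0=B^5$, no further head can start legally, and (T1)--(T3) are vacuous. Suppose that $x_0=1$. These tests are again vacuous until a second head starts. The second head is either head $4$ or head $1$.

Head $4$ can start only at position $1$, the only occurrence of $\alpha$, and no head can start after it. Then $(c_4,c_0)=(v_{i-1},v_i)\in H$ for $i\ge2$. Thus (T1) holds, while (T2) and (T3) are vacuous.

Head $1$ can start only at a power of two, say $m$. Heads $4$ and $5$ cannot start after it, so (T1) is vacuous. The only two powers of two whose difference is $m$ are $m$ and $2m$. Therefore heads $0$ and $1$ both read marks only at position $2m$, and head $2$ can start only there. Tests (T2) and (T3) apply only after it has started, so assume that it has.

For the same reason, heads $1$ and $2$ both read marks only at position $3m$. There the only legal choice is to start head $3$, and head $3$ can start nowhere else. Heads $2$ and $3$ then both read marks only at position $4m$, where the digit cannot be neutral by (C4). So it remains to consider $2m<i\le4m$. In this range $c_0=v_i$ and $c_1=v_{i-m}$, and for a legal digit the tests (T2) and (T3) are exactly the statements \eqref{rows}.

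(2) If $d_0,\ldots,d_{\tau-1}$ are neutral, then head $0$ or head $5$ reads $v_\tau\in\Gamma\times\Grej$ at position $\tau$. By (C4), $d_\tau$ is not neutral.

(3) These multipliers start their heads at the positions permitted in the proof of (1). By induction on the position, each digit in question is legal and passes (T1)--(T3). At a position before $i$, the digit also passes (T4), and (C4) does not apply. Hence it is neutral.
\end{proof}

We call a line \emph{exceptional} in the following two cases:
\begin{itemize}
\item $\TM$ does not halt, and the line is $\ZZ_s(1,v)$;
\item $\TM$ rejects, and the line is $\ZZ_s(1,u)$ with $u\equiv v\pmod{s^{\tau+1}}$.
\end{itemize}
If $\TM$ accepts, no line is exceptional.

\begin{proposition}\label{exceptional}\leavevmode
\begin{itemize}
\item[(1)] An exceptional line misses $U_\chi$. If a point of such a line has digits $d_0\ne(0,0),d_1,\ldots$ and $d_0,\ldots,d_{i-1}$ are neutral, then $d_i\ne(0,0)$.
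\item[(2)] Every other line contains a primitive point of $U_\chi$.
\end{itemize}
\end{proposition}

\begin{proof}
Both parts use the following computation. Let $u=2+u_1s+\cdots$ and $\ell=(s-1)+x_1s+\cdots$. Then
\[
\ell u\equiv(s-2)+(2x_1+1-u_1)s\pmod{s^2}.
\]
So the digit $d_0=(s-1,s-2)$ of $\ell(1,u)$ is neutral, and
\begin{equation}\label{carry}
e(d_1)\equiv1-u_1\pmod s .
\end{equation}

(1) Let $\ZZ_s(1,u)$ be exceptional and let $\ell=\sum_nx_ns^n$. The origin is not in $U_\chi$, and initial zero digits are neutral. We may therefore assume that $x_0\ne0$.

Since $e(d_0)=0$, the digit $d_0$ has colour $0$ unless $x_0\in\{1,B^5,s-1\}$. If $x_0=s-1$, then \eqref{carry} and $u_1=2$ give $e(d_1)=s-1$, so $d_1$ has colour $0$.

Suppose that $x_0\in\{1,B^5\}$. If $\TM$ rejects, Lemma~\ref{runs}(2) shows that $\ell(1,u)$ and $\ell(1,v)$ agree up to and including their first coloured digit. Thus we may take $u=v$ in either case. Since $\TM$ does not accept, (T4) always holds. By Lemma~\ref{runs}(1), a digit preceded only by neutral digits is nonzero and cannot receive colour $1$.

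(2) Suppose that a line $\ZZ_sz$ contains no primitive point of $U_\chi$. We show that it is exceptional. Every multiplier used below is a unit of $\ZZ_s$ by \eqref{parameters}. So in each of these multiples, a digit preceded only by neutral digits cannot have colour $1$.

Let $e$ be the value of $e(\cdot)$ at the digit of $z$ in position $0$. Applying (C1) to $z$ and $B^6z$, and then \eqref{E1}, gives $e=0$. Thus $z_2\equiv2z_1\pmod s$. Since $z$ is primitive, $z_1$ is a unit, and the line is $\ZZ_s(1,u)$ with $u_0=2$.
\begin{quote}
{\bf Claim.} $u_i=v_i$ for every integer $i$ with $1\le i\le\tau$.
\end{quote}
Assume this for all smaller indices. Then $\ell(1,u)$ and $\ell(1,v)$ have the same digits before position $i$, for every $\ell$. These digits are neutral for the multipliers of Lemma~\ref{runs}(3).

First take $\ell=1$ and $\ell=B^5$. By Lemma~\ref{read} and (C1), both $u_i$ and $B^5u_i\bmod s$ lie in $E$. Hence $u_i\in\Sigma\cup\{0\}$ by \eqref{E2}.

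If $i=1$, take $\ell=s-1$. By \eqref{carry}, $(1-u_1)\bmod s$ lies in $E$. This residue is $1$ for $u_1=0$, and lies in $[B^6,s-2]$ for $3\le u_1<B$. Therefore $u_1=2=\alpha$.

If $i\ge2$, take $\ell=1+B^4s$. The digit at position $i$ has $x=0$, $c_0=u_i$ and $c_4=v_{i-1}$, and its other $c_j$ vanish. It is legal, so (T1) gives
\begin{equation}\label{adjacent}
(v_{i-1},u_i)\in H .
\end{equation}
In particular $u_i\ne0$. For $i=2$, this gives $u_2=\beta$.

If $i\ge3$, choose the power of two $m$ with $2m<i\le4m$, and take $\ell=\ell_m$. The digit at position $i$ has $c_0=u_i$, and it has the same $x\in\{0,B^3\}$, the same $J$ and the same $c_1,\ldots,c_5$ as for the slope $v$. It is therefore legal, and it must pass (T2) and (T3). If $i=4m$, this gives $u_i=\mu=v_i$. Otherwise, by \eqref{rows}, it shows that $u_i$ is a pair with the same second component as $v_i$. Its first component is determined by \eqref{adjacent}, and is also that of $v_i$. This proves the Claim.

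If $\TM$ accepted, the point $(1,u)$ would have neutral digits before position $\tau$ and a legal digit failing (T4) at $\tau$. It would then lie in $U_\chi$. So $\TM$ does not accept, and the line is exceptional.
\end{proof}

\subsection{The binary case}

\begin{proof}[Proof of Theorem~\ref{main1}]
Take $B=1+\max\Sigma$ and $s=B^{12}+1$. The colouring $\chi$ is computable from $\TM$. It uses both colours, so $\varphi_\chi$ is primitive and $w_\chi$ is uniformly recurrent. By Proposition~\ref{exceptional}, the lines that miss $U_\chi$ are exactly the exceptional ones. We apply Theorem~\ref{thin}.

(a) If $\TM$ accepts, there is no exceptional line, and $w_\chi$ is SURD.

(b) If $\TM$ does not halt, the only exceptional line is $\ZZ_s(1,v)$. Hence $w_\chi$ is not SURD. If a direction $(q_1,q_2)$ spanned this line, then $q_1$ would be a unit and $v=q_2/q_1$ would have an eventually periodic expansion. This is impossible, because the marks in $v_1,v_2,\ldots$ occur exactly at the powers of two. Thus $w_\chi$ is URD.

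(c) If $\TM$ rejects, the direction $\bigl(1,\ 2+\sum_{i=1}^\tau v_is^i\bigr)$ spans an exceptional line. Thus $w_\chi$ is not URD.
\end{proof}

\subsection{The case of a fixed size}

\begin{proof}[Proof of Theorem~\ref{main2}]
Choose $B>\max\Sigma$ coprime to $t$, and choose $s=t^k\ge B^{12}$. Then \eqref{parameters} holds and $\ZZ_s=\ZZ_t$.

Consider the following finite automaton, which reads digits from $D_t$, least significant first. It remains in its initial state $\sigma_0$ while it reads zero digits. Beginning with the first nonzero digit, it cuts the input into blocks of $k$ digits and regards each block as an element of $D_s$. After a block of colour $0$, it enters an absorbing state $\mathbf 0$. After a block that has colour $1$ or is zero, it enters an absorbing state $\mathbf 1$. After any other block, it goes on to the next block. It never returns to $\sigma_0$. Let $Q$ be its set of states and $\delta$ its transition function.

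For $p\in\NN^2$, define $W(p)\in\{0,1\}^Q$ as follows. Start in a state $\sigma$ and read the base-$t$ digits of $p$, followed by infinitely many zeros. Put $W(p)(\sigma)=0$ if the automaton reaches $\mathbf 0$, and $W(p)(\sigma)=1$ otherwise. Then
\[
W(tp+d)(\sigma)=W(p)(\delta(\sigma,d))\qquad(d\in D_t).
\]
Hence $W$ is a fixed point of the square morphism $\psi$ of size $t$ on $\{0,1\}^Q$ given by $\psi(f)(d)=f(\delta(\,\cdot\,,d))$. Both $\psi$ and $W(0,0)$ are computable from $\TM$.

Let $S=\{p\mid W(p)(\sigma_0)=1\}$. Reading $2k$ zeros fixes $\sigma_0$ and takes every other state to an absorbing state. Since $W(0,0)(\sigma_0)=1$, it follows that
\[
t^{2k}S\subseteq S_W\subseteq S .
\]
Thus we may replace $S_W$ by $S$ in Lemma~\ref{letter}.

Write a nonzero point of $\ZZ_t^2$ as $t^jz$ with $z\notin t\ZZ_t^2$. Consider the first base-$s$ digit of $z$ that is coloured or zero, if there is one. Put the point in $V$ if this digit has colour $0$, and in $U$ if it has colour $1$ or is zero. The sets $U$ and $V$ are open, $U\cap\NN^2\subseteq S$, and $V\cap S=\emptyset$.

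Let $z$ be primitive. If $\ell\notin t\ZZ_t$ and $\ell z\in U_\chi\cup V_\chi$, then $\ell z\notin t\ZZ_t^2$, and so $t^j\ell z\in U\cup V$ for every $j\ge0$. By \eqref{dense}, these multipliers $t^j\ell$ are dense in $\ZZ_t$. Hence Lemma~\ref{criterion} applies to $S$, $U$ and $V$.

If $t^jz$ lies on an exceptional line, so does $z$. Therefore exceptional lines miss $U$, by Proposition~\ref{exceptional}(1). Every primitive point of $U_\chi$ lies in $U$, so all other lines meet $U$, by Proposition~\ref{exceptional}(2). Statements (a), (b) and (c) now follow as in the proof of Theorem~\ref{main1}.
\end{proof}

\section{Concluding remarks}\label{sec:end}

We have shown that the characterization of \cite{CPV} for binary morphisms of size two has no effective extension to all sizes, and none to all alphabets.

Theorem~\ref{main1} holds in every dimension greater than two as well. Give colour $1$ to each digit with a nonzero coordinate beyond the first two, and colour the remaining digits as before. The colouring is still thin, and Theorem~\ref{thin} holds with the same proof. If the first two coordinates of a primitive point do not form a primitive point, its digit at position $0$ has colour $1$. If they do, its line meets $U_\chi$ whenever the projected line meets the planar set $U_\chi$. Lines inside the coordinate plane behave as before. The three cases of the theorem follow.

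For thin colourings, SURD has finite certificates. By Theorem~\ref{thin} and compactness, it holds if and only if there is an $n$ such that every primitive vector modulo $s^n$ has a multiple whose first coloured digit occurs before position $n$ and has colour $1$. Together with Theorem~\ref{main1}, this shows that SURD is $\Sigma^0_1$-complete in this class. For a general square morphism, the density condition \eqref{dense} can fail, and we do not know whether SURD remains in $\Sigma^0_1$.

\end{document}
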